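# An Annihilation-Free Determination of the Polarised Gluon Distribution from Prompt Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompt photons in longitudinally polarised proton-proton collisions measure $\Delta g$ directly only if quark-antiquark annihilation can be neglected, which fails for a small gluon polarisation. We construct an observable that does not need this approximation. The momentum fractions are reconstructed from the photon and all jets above a threshold $\mu_0$, and the events receive a weight that is odd in the scattering angle. At next-to-leading order (NLO) and leading power in $\mu_0/p_\perp$ the weighted spin difference is a sum of two $2\times2$ determinants of parton densities. It does not depend on how the quark polarisation is divided between valence and sea, and it can be solved for $\Delta g(x)$ in closed form up to one constant. For a weight built from the photon and the away-side jet, annihilation and gluon fusion drop out of the hard scattering also at next-to-next-to-leading order (NNLO). Applied to $\pi^0$'s, the construction removes gluon-gluon scattering and fixes the remaining constant.

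## 1 Introduction

The experiments at RHIC have measured double-spin asymmetries for jets, pions and prompt photons [1], and global analyses of polarised data have reached NNLO [2,3]. These analyses obtain $\Delta g(x)$ by fitting parametrisations of all parton densities together. A direct determination from prompt photons was studied in the Monte Carlo work of Güllenstern, Górnicki, Mankiewicz and Schäfer [4]. Their results point to three obstacles.

1.) The Compton process dominates only for large $\Delta g$. Otherwise it competes with annihilation, which depends on the sea polarisation. The NLO study [5] also found that the quark-gluon channel loses its dominance for a small $\Delta g$.

2.) Radiation distorts the momentum fractions reconstructed from a photon and a jet, and a cut is needed to decide which one belongs to the gluon. The NLO calculations [5,6] include this radiation numerically. Only their two-body terms sample the densities at fixed $x$.

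3.) In $\pi^0$ production $\Delta g$ enters quadratically. The same feature of jet production has allowed fits with either sign of $\Delta g$ [7].

We show that one construction deals with all three. Let

$$G=\sum_q e_q^2(\Delta q+\Delta\bar q),\qquad \Delta\Sigma=\sum_q(\Delta q+\Delta\bar q),\qquad [A,B]=A(x_1)B(x_2)-B(x_1)A(x_2).$$

We define an angular moment $M$ of the spin-dependent photon cross section which at NLO equals

$$M(x_1,x_2)=h\,[\tilde G,\Delta\tilde g]+h'\,[G,\Delta\Sigma],\tag{1}$$

up to power corrections in the jet threshold. The coefficients $h$ and $h'$ are perturbative and depend only on $x_1x_2s$. The tilde denotes an explicit $O(\alpha_s)$ change of scheme. No convolution with the hard cross section remains, and only the quark combinations of inclusive deep-inelastic scattering appear. Nothing is assumed about the size of $\Delta g$ or $\Delta\bar q$.

Two earlier ideas enter. Badalian and Heppelmann [8] used the forward-backward symmetry of annihilation to separate it from Compton scattering at leading order, and discussed polarised beams as well. Papaefstathiou and Webber [9] showed that the distribution of the total visible momentum takes a product form, for unpolarised beams and an angular cut, in the leading-logarithmic approximation. Light-cone sums of jet momenta are also familiar from dijet studies [10]. With the usual reconstruction from a photon and one jet, the symmetry of [8] is broken at NLO. The new result is that it can be restored through NNLO, and that the NLO cross section can then be inverted explicitly.

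Section 2 derives and solves eq. (1). Section 3 extends the cancellation to NNLO with the help of the away-side jet. Section 4 treats $\pi^0$ production.

## 2 Prompt-γ Production

We take massless quarks and isolate the photon with a smooth cone [11], so that there is no fragmentation contribution. The hadrons are clustered with a boost-invariant, infrared-safe algorithm of radius $R$, with four-momentum recombination. With $p^\pm=E\pm p_z$ we define

$$V=p_\gamma+\sum_{p_\perp^{\rm jet}>\mu_0}p_{\rm jet},\qquad x_1=\frac{V^+}{\sqrt s},\qquad x_2=\frac{V^-}{\sqrt s},\qquad Q^2=x_1x_2s .\tag{2}$$

The true momentum fractions of the incoming partons are called $\xi_1,\xi_2$. We assume $\Lambda_{\rm QCD}\ll\mu_0\ll p_\perp$, where $p_\perp$ refers to the photon.

Let $v_1=p_\gamma^+/V^+$ and $v_2=p_\gamma^-/V^-$. Let $\eta_J$ be the rapidity of the hardest jet in the azimuthal hemisphere opposite to the photon. We use either of the weights

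$$w_\gamma=(v_1-v_2)\,\Theta,\qquad w_J=\tanh\frac{\eta_\gamma-\eta_J}{2}\,\Theta,\qquad \Theta=\theta\!\left(p_\perp-\tfrac12Q\sqrt{1-c_0^2}\right),\tag{3}$$

with a fixed $0<c_0<1$. Both are infrared safe and blind to flavour and charge. Both depend only on momenta in the frame where $V^+=V^-$, and change sign when the beam axis is reversed in that frame.

We write $\Delta\sigma=\frac12(\sigma_{++}-\sigma_{+-})$, where the indices are helicities, and $\Delta\sigma[w]$ for the cross section weighted with $w$. The observable is

$$M(x_1,x_2)=\frac{d\Delta\sigma[w]}{dx_1\,dx_2}.\tag{4}$$

### 2.1 Compton scattering vs. annihilation at leading order

Let $c$ be the cosine of the angle between the photon and proton 1 in the partonic centre-of-mass frame, and let $y=(1-c)/2$. At leading order $x_i=\xi_i$, $v_1=1-y$ and $v_2=y$. Both weights reduce to $c\,\theta(c_0-|c|)$.

The partonic cross sections are $d\Delta\hat\sigma/dy=Ne_q^2\,b(y)$, with $N=\pi\alpha\alpha_s/Q^2$ and

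$$b_C=\frac13\left(\frac1y-y\right),\qquad b_A=-\frac89\left(\frac{y}{1-y}+\frac{1-y}{y}\right)\tag{5}$$

for Compton scattering and annihilation. Here the quark comes from proton 1. For the opposite assignment $y\to1-y$.

The function $b_A$ is even in $c$. The odd part of $b_C$ is $\frac13cE(c)$, where

$$E(c)=\frac{2}{1-c^2}+\frac12 .\tag{6}$$

Hence

$$M^{(0)}=h_0\,[G,\Delta g],\qquad h_0=\frac N3\left(2\,{\rm artanh}\,c_0-2c_0+\frac{c_0^3}{6}\right).\tag{7}$$

Both assignments of the gluon are included, so no cut is needed to choose between them.

The weight $c$ is also the best odd weight statistically, if the spin-averaged rate is dominated by Compton scattering. That rate is proportional to $1/y+y$, whose even part is again $E(c)$. For Poisson statistics the significance is therefore proportional to $\int w\,cE\,dc\,/(\int w^2E\,dc)^{1/2}$. By the Cauchy-Schwarz inequality this is largest for $w\propto c$.

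We can compare with ordinary event counting, assuming that annihilation is absent and the gluon is known to come from proton 2. With $a={\rm artanh}\,c_0$ the ratio of the statistical errors is

$$\frac{2a-c_0/2}{\sqrt{(2a+c_0/2)(2a-2c_0+c_0^3/6)}},\tag{8}$$

which is $1.35$ for $c_0=0.8$.

Beyond leading order the definition (2) becomes essential. A soft gluon $k$ is emitted in $q\bar q\to\gamma g$ with the helicity-independent probability

$$dP=\frac{\alpha_s}{2\pi^2}\frac{dk_\perp}{k_\perp}\,d\eta\,d\phi\;W,\qquad W=2C_F+C_A\frac{\cos\phi}{\cosh\eta-\cos\phi},\tag{9}$$

where $\eta$ and $\phi$ are measured from the gluon jet. For $|\eta|>R$ the azimuthal average of $W$ is $2C_F+C_A(\coth|\eta|-1)$.

If only the photon and one jet entered $V$, the differences $\xi_1-x_1$ and $\xi_2-x_2$ would equal $k^\pm/\sqrt s$ and would fix the rapidity of $k$. The emission probability would then depend on whether the jet goes forward or backward. Annihilation would thus contribute to $M$ at relative order $\alpha_s$, without power suppression.

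### 2.2 The cross section at next-to-leading order

We integrate $M$ with a smooth test function $\chi(x_1,x_2)$. Let $w_x$ be the weight evaluated with $V^+=x_1\sqrt s$ and $V^-=x_2\sqrt s$. Let $H_{ab}(\xi_1,\xi_2|x_1,x_2)$ be the polarised $\overline{\rm MS}$ cross section for partons $a,b$ with fractions $\xi_1,\xi_2$, weighted with $w_x$ at given numbers $x_1,x_2$. It does not involve the jet threshold. Its Born term is $H^0_{ab}$.

We split the measurement according to

$$\chi(x)w_x=\chi(\xi)w_\xi+\big\{\chi(x)w_x-\chi(\xi)w_\xi\big\}.\tag{10}$$

The first term, together with the collinear counterterm of $H$, gives $\chi(\xi)H_{ab}(\xi|\xi)$.

By momentum conservation the curly bracket is zero unless one parton $k$ forms a jet of its own with $k_\perp<\mu_0$. The bracket also vanishes linearly with $k$, which removes the soft singularity. Central rapidities of $k$ therefore contribute at order $\alpha_s\mu_0/p_\perp$. At leading power only emission collinear to a beam remains.

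Let parton $a$ from proton 1 emit $k$ and pass the fraction $z$ of its momentum to parton $c$. In $4-2\epsilon$ dimensions the bracket contributes

$$\frac{\alpha_s}{2\pi}\frac{(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}\sum_c\int_0^1dz\int_0^{\mu_0^2}\frac{dk_\perp^2}{(k_\perp^2)^{1+\epsilon}}\,\big(\Delta P_{ca}(z)-\epsilon R_{ca}(z)\big)X_{cb}(z),\tag{11}$$

where

$$X_{cb}(z)=\chi(z\xi_1,\xi_2)\,H^0_{cb}(z\xi_1,\xi_2|z\xi_1,\xi_2)-\chi(\xi_1,\xi_2)\,H^0_{cb}(z\xi_1,\xi_2|\xi_1,\xi_2).\tag{12}$$

The $\Delta P_{ca}$ are the polarised splitting functions. Their $O(\epsilon)$ terms are known [12]:

$$R_{qq}=C_F(1-z),\quad R_{qg}=1-z,\quad R_{gq}=-2C_F(1-z),\quad R_{gg}=-4C_A(1-z),\tag{13}$$

and likewise for antiquarks. We use the standard polarised $\overline{\rm MS}$ scheme. Thus $R_{qq}$ is the sum of the 't Hooft-Veltman value $-3C_F(1-z)$ and the finite counterterm $4C_F(1-z)$. The same constants appear in eq. (33) of [13].

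The $k_\perp$ integral, with its $\epsilon$-dependent prefactor, gives $-1/\epsilon+\ln(\mu_0^2/\mu^2)$. The collinear counterterm of the full observable differs from that of the first term in (10) by

$$\frac{\alpha_s}{2\pi}\,\frac1\epsilon\sum_c\int_0^1dz\,\Delta P_{ca}(z)X_{cb}(z).$$

Plus prescriptions and terms with $\delta(1-z)$ play no role here, because $X_{cb}(1)=0$. The poles cancel and leave

$$\frac{\alpha_s}{2\pi}\sum_c\int_0^1dz\left(\Delta P_{ca}(z)\ln\frac{\mu_0^2}{\mu^2}+R_{ca}(z)\right)X_{cb}(z).\tag{14}$$

The second beam gives the mirror term.

We now set $\mu=\mu_0$ and fold with the parton densities. In the first term of (12) we substitute $x_1=z\xi_1$, which moves the $z$ integral onto the density. In the second term the density is taken at $x_1=\xi_1$, and the $z$ integral acts on the Born cross section. Since $\chi$ is arbitrary, we obtain to NLO

$$M(x_1,x_2)=\sum_{ab}\Delta\tilde f_a(x_1)\,\Delta\tilde f_b(x_2)\,\tilde H_{ab},\tag{15}$$

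with

$$\Delta\tilde f_c(x)=\Delta f_c(x,\mu_0)+\frac{\alpha_s}{2\pi}\sum_a\int_x^1\frac{dz}{z}R_{ca}(z)\,\Delta f_a(x/z,\mu_0),\tag{16}$$

$$\tilde H_{ab}=H_{ab}(x|x)-\frac{\alpha_s}{2\pi}\sum_c\int_0^1dz\,\Big[R_{ca}(z)H^0_{cb}(zx_1,x_2|x)+R_{cb}(z)H^0_{ac}(x_1,zx_2|x)\Big].\tag{17}$$

By boost invariance $\tilde H_{ab}$ depends on $x_1,x_2$ only through $Q^2$. Writing $f^*(x)=\int_x^1dz\,\frac{1-z}{z}f(x/z)$, the two densities needed below are

$$\tilde G=G+\frac{\alpha_s}{2\pi}\Big(C_FG^*+2\sum_qe_q^2\,\Delta g^*\Big),\qquad \Delta\tilde g=\Delta g-\frac{\alpha_s}{2\pi}\Big(4C_A\Delta g^*+2C_F\Delta\Sigma^*\Big).\tag{18}$$

As a check, the gluon term in (16) shifts the first moment of $\Delta\Sigma$ by $n_f\alpha_s\Delta g/2\pi$. This is the anomaly term expected for a transverse-momentum cutoff [14].

### 2.3 Solution for Δg

Consider a rotation by $\pi$ about a transverse axis in the frame $V^+=V^-$. It exchanges the beams, preserves helicities and reverses the sign of $w$. It also exchanges the two terms in the square bracket of (17), because the kernels are the same for both beams. Charge conjugation leaves helicities, weights and kernels unchanged. Therefore

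$$\tilde H_{ab}=-\tilde H_{ba},\qquad \tilde H_{ab}=\tilde H_{\bar a\bar b}.\tag{19}$$

In particular $\tilde H_{q\bar q}=\tilde H_{\bar qq}=-\tilde H_{q\bar q}$, and we find

$$\tilde H_{q\bar q}=\tilde H_{qq}=\tilde H_{gg}=0 .\tag{20}$$

Two types of channel remain. In $qg$ scattering the photon couples to the incoming quark line, since its coupling to a closed quark loop vanishes at this order by Furry's theorem. Hence $\tilde H_{qg}=e_q^2h$.

For different flavours the squared tree amplitude of $qq'\to\gamma qq'$ has the form

$$e_q^2A+e_{q'}^2A'+e_qe_{q'}I .$$

Replacing one quark by its antiquark only reverses the sign of $I$. The rotation exchanges the two quark lines, so it maps $A$ to $A'$ and leaves $I$ invariant. With an odd weight, $I$ integrates to zero and $A'$ to minus the integral of $A$. The collinear terms in $H$ and in (17) have the same charge structure as $A$ and $A'$. Thus

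$$\tilde H_{qq'}=\tilde H_{q\bar q'}=(e_q^2-e_{q'}^2)\,h' .\tag{21}$$

Summing over flavours in (15) now gives eq. (1). The tildes can be dropped in its second term, because $h'$ is already of relative order $\alpha_s$.

For $w=w_\gamma(v_1,v_2)$, eqs. (5), (13) and (17) give

$$h=\frac{H_{qg}}{e_q^2}-\frac{\alpha_sN}{2\pi}\int_0^1dz\,\frac{1-z}{z}\int_0^1dy\,\Big\{C_Fb_C\,w\big(z(1-y),y\big)+(b_A-4C_Ab_C)\,w(1-y,zy)\Big\},\tag{22}$$

$$h'=\frac{H_{qq'}}{e_q^2-e_{q'}^2}+\frac{\alpha_sC_FN}{\pi}\int_0^1dz\,\frac{1-z}{z}\int_0^1dy\,b_C\,w(1-y,zy).\tag{23}$$

Here $H_{qg}$ and $H_{qq'}$ are integrals of $w_\gamma$ over the single-inclusive NLO partonic cross sections, taken in the scheme of (13). These are known analytically [15], and isolation can be added analytically for a narrow cone [5]. For $w_J$ one uses a fully differential NLO calculation such as [5], with incoming partons of fixed momenta. No parton density enters $h$ or $h'$.

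To solve (1), choose a reference point $x_r$ with $G(x_r)\neq0$. Then

$$\Delta\tilde g(x)=\frac{M(x_r,x)}{h\,\tilde G(x_r)}-\frac{h'}{h}\left(\Delta\Sigma(x)-\frac{\Delta\Sigma(x_r)}{G(x_r)}\,G(x)\right)+\rho\,\tilde G(x),\tag{24}$$

$$\Delta g(x,\mu_0)=\Delta\tilde g(x)+\frac{\alpha_s}{2\pi}\Big(4C_A\Delta\tilde g^*(x)+2C_F\Delta\Sigma^*(x)\Big).\tag{25}$$

The coefficients $h,h'$ are evaluated at $Q^2=x_rxs$. The function $G$ equals $2g_1^p$ up to known $O(\alpha_s)$ terms. In those terms, and in (18), the leading-order solution for $\Delta g$ is sufficient. All the integrals run over larger momentum fractions, so no extrapolation to small $x$ is needed.

The one constant left open is $\rho=\Delta\tilde g(x_r)/\tilde G(x_r)$. It is determined in section 4.

### 2.4 Backgrounds and power corrections

Annihilation re-enters through the power corrections dropped in (11). After azimuthal averaging the collinear expansion contains only even powers of $k_\perp$. The term linear in $\mu_0$ therefore comes from soft gluons and follows from (9).

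A soft gluon below threshold is lost if it lies outside the jet. The collinear terms have already accounted for the uniform part $2C_F$ of $W$ at all rapidities. The remaining mean loss is $\langle k^\pm\rangle=\delta\,e^{\pm\eta_J}$, with

$$\delta=\frac{\alpha_s\mu_0}{2\pi^2}\int d\eta\int d\phi\,\cosh\eta\,\Big[\theta(\eta^2+\phi^2-R^2)\,W-2C_F\Big].\tag{26}$$

The integral converges when the $\phi$ integration is done first. Adding $\delta\,e^{\pm\eta_J}$ to $V^\pm$ thus cancels the linear term in the annihilation channel at NLO.

The required acceptance is finite. A jet included in (2) lies in the range

$$-\ln(x_2\sqrt s/\mu_0)<\eta<\ln(x_1\sqrt s/\mu_0).$$

At NLO, events in which a jet above threshold escapes this range are removed by demanding $|V_\perp|\le\mu_0$. All correctly measured NLO events pass this cut.

For $\sqrt s=510$ GeV, $\mu_0=4$ GeV, $x_1=0.3$ and $x_2=0.02$, the range is about $-0.9<\eta<3.6$. With $c_0=0.8$ the photons then have $p_\perp$ between 12 and 20 GeV, so power corrections will need attention at RHIC energies.

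Photons from $\pi^0$ and $\eta$ decays must still be subtracted. Their moment also obeys (19) and (20), so it contains no annihilation or gluon-gluon term either.

## 3 Prompt-γ and Away-Side Jet Beyond NLO

The weight $w_J$ has one more property. At fixed $Q$ it is invariant under longitudinal boosts of the photon-jet system alone. This allows us to go to NNLO. We expand in $\mu_0/p_\perp$ by the method of regions [16], which involves three kinds of momenta.

1.) Hard partons have $k_\perp\sim p_\perp$. In this region the threshold is expanded away, so all of them are counted in $V$. Their light-cone momenta, together with the photon's, add up to $\zeta_1\sqrt s$ and $\zeta_2\sqrt s$, where $\zeta_1,\zeta_2$ are the fractions entering the hard scattering. This holds whatever the hard final state is.

2.) Collinear partons have $k_\perp\sim\mu_0$ and large rapidity. They do not affect $w_J$ and are not clustered with hard partons or with partons of the other beam. Their jets above threshold add an amount $\ell_1$ to $x_1$, or $\ell_2$ to $x_2$.

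3.) Soft partons have all components of order $\mu_0$. They do not change the measurement at leading power, so their integrals are scaleless.

The measurement function is therefore

$$w_J\;\delta(x_1-\zeta_1-\ell_1)\,\delta(x_2-\zeta_2-\ell_2).$$

Through NNLO at most two partons are collinear to the beams. In these limits the helicity amplitudes factorise at tree level [17] and at one loop [18]. The one exception is a one-loop term in which an anti-Hermitian colour operator multiplies the tree splitting amplitude [19]. It cancels against its conjugate in the cross section.

The azimuthal integration over each collinear sector leaves only terms diagonal in the helicity of the parton entering the hard scattering. By parity, the part odd in the proton helicity is also odd in the parton helicity. After $\overline{\rm MS}$ subtraction we therefore have

$$M=\sum_{ab}\int d\zeta_1\,d\zeta_2\;\Delta B_a(x_1,\zeta_1)\,\Delta B_b(x_2,\zeta_2)\,H_{ab}(\zeta_1\zeta_2s).\tag{27}$$

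Here $\Delta B_a(x,\zeta)$ is the helicity density for parton $a$ to enter the hard scattering with fraction $\zeta$, accompanied by forward jets of total fraction $x-\zeta$. It is a perturbative convolution of the ordinary densities. To first order, at $\mu=\mu_0$,

$$\Delta B_c(x,\zeta)=\delta(x-\zeta)\,\Delta\tilde f_c(x)-\frac{\alpha_s}{2\pi}\,\frac{\theta(x-\zeta)}{x}\sum_aR_{ca}(\zeta/x)\,\Delta f_a(x),\tag{28}$$

which reproduces (15). We do not need its second-order term.

Since $w_J$ is boost invariant, the rotation of section 2.3 can be performed in the rest frame of the hard system. Thus $H_{ab}=-H_{ba}$ and $H_{ab}=H_{\bar a\bar b}$ at every order and for all $\zeta_1,\zeta_2$. Again $H_{q\bar q}=H_{qq}=H_{gg}=0$.

Flavours of equal charge, such as $d$ and $s$, can also be interchanged. This gives $H_{ds}=-H_{sd}=-H_{ds}=0$, and

$$H_{d\bar s}=-H_{\bar sd}=-H_{s\bar d}=-H_{d\bar s}=0 .$$

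Only four coefficients survive: $h_u=H_{ug}$, $h_d=H_{dg}$ and $h_\pm=\frac12(H_{ud}\pm H_{u\bar d})$. Let $U^\pm$ and $D^\pm$ be the sums of $\Delta B_q\pm\Delta B_{\bar q}$ over up-type and down-type flavours. The bracket $[\,,]$ now exchanges the pairs $(x_1,\zeta_1)$ and $(x_2,\zeta_2)$. Through NNLO,

$$M=\int d\zeta_1d\zeta_2\,\Big\{h_u[U^+,\Delta B_g]+h_d[D^+,\Delta B_g]+h_+[U^+,D^+]+h_-[U^-,D^-]\Big\}.\tag{29}$$

By charge conjugation, $U^+$, $D^+$ and $\Delta B_g$ involve only $\Delta g$ and the sums $\Delta q+\Delta\bar q$. The division into valence and sea enters only through $h_-$. This coefficient describes scattering of different flavours, and by (21) it starts at NNLO.

Beyond NNLO the relations among the $H_{ab}$ remain exact. Eq. (27), however, may be violated by Glauber exchange [19], and we do not claim it there.

For proton-neutron collisions there is an all-order version that needs only ordinary collinear factorisation. We use $w_J$ with a fixed $p_\perp$ cut and do not reconstruct $x_1,x_2$. Then (29) holds with the $\Delta B$'s replaced by the densities of the two beams. Isospin symmetry reduces it to

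$$\Delta\sigma_{pn}[w_J]=\int d\xi_1d\xi_2\,\Big\{\Delta q_3^+(\xi_1)\big[(h_u-h_d)\Delta g(\xi_2)+h_+\Delta\Sigma(\xi_2)\big]+h_-\Delta q_3^-(\xi_1)\,\Delta q_V(\xi_2)\Big\},\tag{30}$$

with $\Delta q_3^\pm=(\Delta u\pm\Delta\bar u)-(\Delta d\pm\Delta\bar d)$ and $\Delta q_V=\sum_q(\Delta q-\Delta\bar q)$. This is exactly linear in $\Delta g$.

## 4 π⁰ Production

We now give each $\pi^0$ with $p_\perp>p_{\min}\gg\mu_0$ the weight $c_\pi=\tanh\frac12(\eta_\pi-\eta_J)$, with the cut $|c_\pi|<c_0$. The vector $V$ is the sum of all jets above $\mu_0$, including the jet that contains the pion. The derivations of (15) and (27) are unchanged, with the fragmentation functions included in $H_{ab}$.

The $\pi^0$ is its own antiparticle, so (19) and (20) hold and gluon-gluon scattering drops out. Isospin symmetry allows $u$ and $d$ to be interchanged, like $d$ and $s$ in section 3. All scattering between $u,d,\bar u,\bar d$ therefore drops out as well.

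For three flavours let $L^\pm=(\Delta u\pm\Delta\bar u)+(\Delta d\pm\Delta\bar d)$ and $S^\pm=\Delta s\pm\Delta\bar s$. At NLO,

$$M^\pi=h_l[\tilde L^+,\Delta\tilde g]+h_s[\tilde S^+,\Delta\tilde g]+h^\pi_+[\tilde L^+,\tilde S^+]+h^\pi_-[\tilde L^-,\tilde S^-].\tag{31}$$

No term $\Delta\tilde g\,\Delta\tilde g$ occurs. The last term requires a difference between $\Delta s$ and $\Delta\bar s$ and vanishes at leading order.

The Born cross section for $qg\to qg$, with $c$ now referring to the outgoing quark, is

$$\frac{d\Delta\hat\sigma}{dy}=\frac{\pi\alpha_s^2}{Q^2}\left[\frac{2-y}{y}+\frac49\,\frac{y(2-y)}{1-y}\right].$$

The odd part of the square bracket is $\frac29c\,(13+c^2)/(1-c^2)$. Pions from the quark have $c_\pi=c$, and those from the gluon have $c_\pi=-c$. Hence at leading order

$$h_l=\frac{2\pi\alpha_s^2}{9Q^2}\int_0^{c_0}dc\;c^2\,\frac{13+c^2}{1-c^2}\,(n_u-n_g).\tag{32}$$

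Here $n_a$ is the mean number of $\pi^0$'s above $p_{\min}$ from a parton $a$ of transverse momentum $\frac12Q\sqrt{1-c^2}$. For $h_s$ one replaces $n_u$ by $n_s$.

Inserting (24) into (31) gives a linear equation for $\rho$, with coefficient $[h_l\tilde L^++h_s\tilde S^+,\tilde G]$. At leading order and without strange quarks this coefficient is

$$-\tfrac13h_l\,[\Delta u+\Delta\bar u,\;\Delta d+\Delta\bar d].$$

It is non-zero if $h_l\ne0$ and the ratio of $d$ to $u$ polarisation differs between $x_1$ and $x_2$. One such bin fixes $\rho$, and with it $\Delta g(x)$ including its sign. The fragmentation functions are needed only for this one constant.

## 5 Summary

We have studied the odd angular moment of polarised prompt-$\gamma$ production, with momentum fractions reconstructed from all jets above a threshold. At NLO it has the determinant form (1) and the explicit solution (24), (25). The solution holds however small $\Delta g$ is. It needs no sea polarisation, no parametrisation and no assignment of the gluon to one beam. With the away-side jet, annihilation and gluon fusion are absent from the hard scattering through NNLO. The corresponding $\pi^0$ moment is free of gluon-gluon scattering and supplies the one missing constant.

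These statements hold at leading power in $\mu_0/p_\perp$. The method needs wide rapidity coverage, and in the example of section 2.1 its statistical error is 35% larger than that of ideal event counting. We have not evaluated the NLO integrals numerically or estimated hadronisation and the underlying event. Both steps are needed before the method is applied to data.
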